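\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\tQ}{\tilde Q}
\newcommand{\xm}{x_{\max}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Model Problem}
\newtheorem{remark}[theorem]{Remark}

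\title{The Discrete Muttalib--Borodin Process: Large Deviations and Limit Shapes without Riemann--Hilbert Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Husson, Mazzuca and Occelli proved a large deviation principle for the slices of Muttalib--Borodin plane partitions. They then computed the minimizer of the rate function, whose density obeys an upper constraint, by solving Riemann--Hilbert problems. We give short proofs of both theorems. When the energy is written in terms of quantile functions, the large deviation bounds reduce to Fatou's lemma and dominated convergence. The minimizer is then the limit of an ensemble whose moments are single residues, and one integration by parts turns these residues into the density. The same computation covers the subcritical and the supercritical regime, and no variational condition has to be solved or checked.
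\end{abstract}

\section{Introduction}

This paper concerns the macroscopic shape of a random plane partition whose cubes are weighted differently on the two sides of the main diagonal. The model was studied by Betea and Occelli \cite{BO}, who showed that its diagonal slices are discrete versions of the bi-orthogonal ensembles of Muttalib and Borodin \cite{Mut,Bor}. Husson, Mazzuca and Occelli \cite{HMO} obtained a large deviation principle (LDP) for each slice and an explicit formula for the limit shape. We reprove these two results, with the following simplifications.
\begin{itemize}
\item \emph{Large deviations.} One argument treats all slices and all values $\beta\ge0$ of the scaling parameter, without any estimate of Riemann sums.
\item \emph{Limit shape.} The minimizer is read off from its moments. We need no ansatz for its support, no Euler--Lagrange inequalities and no Riemann--Hilbert problem (RHP).
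\item \emph{Phase transition.} The frozen region appears as the boundary term of an integration by parts, so the two regimes need no separate proofs.
\end{itemize}

\paragraph{Plane Partitions.}
Fix $\eta,\theta,\zeta>0$ and let $q=e^{-\epsilon}\in(0,1)$. A plane partition on an $M\times N$ base, $M\le N$, is an array of non-negative integers that decreases weakly along rows and columns. We give it the weight
\[
q^{\,\eta\,\mathrm{LeftVol}+\zeta\,\mathrm{CentralVol}+\theta\,\mathrm{RightVol}},
\]
where the three volumes are the sums of the entries to the left of, on, and to the right of the main diagonal. (In \cite{HMO}, $q^\zeta$ is written $aq^{(\eta+\theta)/2}$.) The diagonal with index $t\in(-M,N)$ is a partition $\lambda$ with at most $L$ parts, $L$ being the length of that diagonal. It is encoded by the particles $l_i=\lambda_i+M-i\ge M-L$.

\paragraph{Muttalib--Borodin Ensembles.}
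Write $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$, and let $0\le k_1<\dots<k_L$ be the integers $l_i-(M-L)$ in increasing order. Their law, which is taken from \cite{BO} and is the starting point of \cite{HMO}, is proportional to
\begin{equation}\label{eq:slice}
\prod_{i<j}(q^{\eta k_i}-q^{\eta k_j})(q^{\theta k_i}-q^{\theta k_j})\prod_{i=1}^L q^{ck_i}\,(q^{\vartheta(k_i+1)};q^\vartheta)_D .
\end{equation}
The parameters $L,c,D,\vartheta$ are given in the left half of the following table. The right half is used in the limit.
\[
\begin{array}{l|cccc||l|ccc}
\text{range of }t & L & c & D & \vartheta & \text{range of }\xi & \kappa & m_0 & n_2\\ \hline
(-M,0] & M-|t| & \zeta+\eta|t| & N-L & \theta & (-\gamma^2,0] & \gamma^2-|\xi| & \eta|\xi| & 1-\gamma^2\\
(0,N-M] & M & \zeta+\theta t & N-M-t & \theta & (0,1-\gamma^2] & \gamma^2 & \theta\xi & 1-\gamma^2-\xi\\
(N-M,N) & N-t & \zeta+\theta t & M-L & \eta & (1-\gamma^2,1) & 1-\xi & \theta\xi & 0
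\end{array}
\]

\subsection{Main results and techniques: large deviations and moments}

Let $N\to\infty$ with
\[
M/N\to\gamma^2\in(0,1],\qquad t/N\to\xi,\qquad N\epsilon\to\beta\in[0,\infty),\qquad \log\epsilon=o(N),
\]
where $t$ and $\xi$ lie in the same row of the table. The last condition is automatic if $\beta>0$, and it is also assumed in \cite{HMO} for $\beta=0$. We omit $\xi=1$, where the slice is empty. Put $n_1=\kappa-\gamma^2$. Then $L/N\to\kappa$, $c/N\to m_0$ and $D/N\to n_2-n_1$. Define
\[
\widehat\mu_N^{(\xi)}=\frac1L\sum_{i=1}^L\delta_{e^{-\epsilon l_i}},\qquad
\mathfrak P=\big\{\mu\in\cP([0,e^{\beta n_1}]):\ \beta\kappa x\,\mu(\di x)\le \di x\big\}.
\]
Spaces $\cP(\cdot)$ of probability measures carry the weak topology, and $0\cdot\infty=0$. The first result is \cite[Theorem 1.2]{HMO}, including the case $\beta=0$.

\begin{theorem}[Large deviations]\label{thm:ldp}
For $\mu\in\mathfrak P$ let
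\begin{multline*}
I^{(\xi)}(\mu)=-\frac{\kappa^2}{2}\iint\big(\log|x^\eta-y^\eta|+\log|x^\theta-y^\theta|\big)\,\di\mu(x)\,\di\mu(y)\\
-\kappa\int\!\!\int_{n_1}^{n_2}\log(1-x^\vartheta e^{-\beta\vartheta u})\,\di u\,\di\mu(x)-\kappa m_0\int\log x\,\di\mu(x),
\end{multline*}
and let $I^{(\xi)}=+\infty$ off $\mathfrak P$. The measures $\widehat\mu_N^{(\xi)}$ satisfy an LDP in $\cP(\R_+)$ with speed $N^2$ and good rate function $I^{(\xi)}-\inf I^{(\xi)}$. The functional $I^{(\xi)}$ is strictly convex where it is finite, and it has a unique minimizer.
\end{theorem}

The minimizer is described in \cite{HMO} through two model problems, which we state together.

\begin{problem}\label{mp}
Let $\nu\ge1$, $\beta,\rho,\kappa>0$, $m_1\ge0$ and $n_1\le n_2$. Take $\chi=\nu$ (problem P1) or $\chi=1$ (problem P2), and set $\alpha=\chi\rho$ and $\xm=e^{\beta\rho n_1}$. Minimize
\begin{multline*}
\mathcal I_\chi[\omega]=-\frac12\iint\big(\log|x^\nu-y^\nu|+\log|x-y|\big)\,\di\omega(x)\,\di\omega(y)\\
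-\frac1\kappa\int\!\!\int_{n_1}^{n_2}\log(1-x^\chi e^{-\beta\alpha u})\,\di u\,\di\omega(x)-m_1\int\log x\,\di\omega(x)
\end{multline*}
over the probability measures on $[0,\xm]$ with density at most $1/(\beta\rho\kappa x)$.
\end{problem}

Put $\tau=\beta\rho\kappa$ and $d=(n_2-n_1)/\kappa$, and define $A>B>1$ and $J_1,J_2$ by
\[
\begin{array}{c|cccc}
 & \log A & \log B & J_1 & J_2\\ \hline
\text{P1} & \tau(\nu+1+m_1+\nu d) & \tau(1+m_1) & e^{\beta\rho n_1} & e^{\beta\rho n_2}\\
\text{P2} & \tau(\nu+1+m_1+d) & \tau(1+m_1+d) & e^{\beta\rho n_2} & e^{\beta\rho n_1}
\end{array}
\]
With the principal branch of the power, let
\[
s_2=\frac{B-1}{A-B},\qquad s_1=As_2,\qquad J(s)=(c_1s+c_0)\Big(\frac{s+1}{s}\Big)^{1/\nu}.
\]
Here $c_0,c_1$ are determined by $J(s_i)=J_i$, that is, by $c_1s_i+c_0=K_i:=J_i\,(s_i/(s_i+1))^{1/\nu}$ for $i=1,2$. These are the constants in the introduction of \cite{HMO}. Let $s_a<s_b$ be the roots of
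\begin{equation}\label{eq:crit}
\nu s^2+(\nu-1)s=c_0/c_1,
\end{equation}
which is the equation $J'/J=0$, and set $a=J(s_a)$, $b=J(s_b)$. Problem P1 is \emph{supercritical} if $s_1>s_b$, and P2 is supercritical if $s_2<s_b$. Otherwise the problem is \emph{subcritical}. The second result is \cite[Theorem 1.9]{HMO}.

\begin{theorem}[Explicit limit shapes]\label{thm:shape}
We have $0\le a<b\le\xm$. For $x\in(a,b)$ the equation $J(s)=x$ has exactly one solution $I_+(x)$ in the upper half-plane $\HH$. Model Problem~\ref{mp} has a unique minimizer, whose density on $(a,b)$ is
\[
\omega(x)=\frac{1}{\pi\beta\rho\kappa x}\Arg\Big(\frac{s_1-I_+(x)}{s_2-I_+(x)}\Big)\in\Big(0,\frac1{\beta\rho\kappa x}\Big).
\]
\begin{enumerate}
\item[i.] In the subcritical regime, $\omega$ vanishes outside $(a,b)$.
\item[ii.] In the supercritical regime, $\omega(x)=1/(\beta\rho\kappa x)$ on $(b,\xm)$, and $\omega$ vanishes outside $(a,\xm)$.
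\end{enumerate}
\end{theorem}

The substitution $x\mapsto x^\rho$ gives the parameter identification of \cite{HMO}.

\begin{cor}\label{cor}
Let $\beta>0$. The minimizer of $I^{(\xi)}$ has density $\rho x^{\rho-1}\omega(x^\rho)$, where $\omega$ solves Model Problem~\ref{mp} with $\rho=\min(\eta,\theta)$, $\nu=\max(\eta,\theta)/\rho$, $\alpha=\vartheta$ and $m_1=m_0/(\rho\kappa)$.
\end{cor}

\begin{remark}
In \cite{HMO} the model problems are printed with $\xm=e^{-\beta\rho(\gamma^2-\kappa)}$ and the single relation $n_1\alpha=-\rho(\gamma^2-\kappa)$. We read this as $\alpha=\chi\rho$ and $n_1=\kappa-\gamma^2$, which is what holds in all six cases of their parameter identification. Some correction is necessary. For $n_1=0$ the printed relation leaves $\rho$ free, whereas the asserted density depends on $\rho$ only through the factor $1/\rho$. It therefore has mass one only for $\rho=\alpha/\chi$.
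\end{remark}

We next describe the two arguments and their sources.

\paragraph{Large deviation techniques.}
LDPs for log-gases go back to Ben Arous and Guionnet \cite{BAG}; see \cite{ESS} for bi-orthogonal ensembles and \cite{Joh,DD} for lattice ensembles. The proof in \cite{HMO} truncates the logarithm and follows the quantile discretization of \cite{DD}. We keep the familiar division into a lower semicontinuity statement and the construction of one good configuration (see e.g.\ \cite{Ser}), but we write the energy itself in terms of the quantile function. The upper constraint then becomes a lower bound on a slope, and all integrands are non-negative.

\paragraph{Moments in place of Riemann--Hilbert analysis.}
The map $J$ is due to Claeys and Romano \cite{CR}. In \cite{HMO} it is used to turn the Euler--Lagrange equations into scalar RHPs, which are solved regime by regime. For equal exponents the ensemble is of little $q$-Jacobi type, and Byun, Jung and Simm \cite{BJS} obtain its density by checking the variational conditions. Byun, Jung and Mazzuca \cite{BJM} treat the little $q$-Laguerre case in three ways, one of them by moments.

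We use the LDP to identify the minimizer with the limit of a solvable ensemble. The moment identity \eqref{eq:exact} below is the Schur case of the difference operator method of Borodin and Corwin \cite{BC}; see also \cite{Agg}. The closest work in method is that of Ahn \cite{Ahn}, who finds limit shapes of volume-weighted plane partitions from exponential moments. The description of a density as the argument of a complex critical point is familiar from Okounkov and Reshetikhin \cite{OR}. Our contribution is the observation that these tools solve the constrained bi-orthogonal problem completely, in a few lines each.

No lemma of \cite{HMO} or \cite{CR} is used. Besides textbook analysis, we quote only the $q$-binomial theorem and the positivity of the logarithmic energy. Section~\ref{sec:ldp} contains the proof of Theorem~\ref{thm:ldp}, and Section~\ref{sec:eq} that of Theorem~\ref{thm:shape}.

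\section{Large deviation principle for a slice}\label{sec:ldp}

All slices are instances of one ensemble. For integers $0\le k_1<\dots<k_L$ put $x_i=e^{-\epsilon k_i}$ and $\mu_k=L^{-1}\sum_i\delta_{x_i}$. Let $k$ be random, with probability proportional to
\begin{equation}\label{eq:w}
w(k)=\prod_{i<j}(x_i^\eta-x_j^\eta)(x_i^\theta-x_j^\theta)\ \prod_{i=1}^L\Big(x_i^{c}\prod_{j=1}^D(1-x_i^\theta e^{-\theta\epsilon j})\Big).
\end{equation}
We consider a sequence of parameters along which $L\to\infty$ and
\begin{equation}\label{eq:regime}
L\epsilon\to\tau,\qquad c/L\to m,\qquad D/L\to d,\qquad \inf c>0,\qquad\log\epsilon=o(L),
\end{equation}
with $\tau,m,d\in[0,\infty)$. For $\mu\in\cP([0,1])$ with $\tau x\,\mu(\di x)\le\di x$, set
\begin{multline*}
I(\mu)=-\frac12\iint\big(\log|x^\eta-y^\eta|+\log|x^\theta-y^\theta|\big)\,\di\mu(x)\,\di\mu(y)\\
-m\int\log x\,\di\mu(x)-\int\!\!\int_0^d\log(1-x^\theta e^{-\theta\tau v})\,\di v\,\di\mu(x).
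\end{multline*}
For all other $\mu$ set $I(\mu)=+\infty$. Note that a measure with $I(\mu)<\infty$ has no atom, in particular none at $0$.

\begin{proposition}\label{prop:ldp}
The measures $\mu_k$ satisfy an LDP in $\cP([0,1])$ with speed $L^2$ and good rate function $I-\min I$. The functional $I$ is strictly convex where it is finite, and it has a unique minimizer $\mu_*$.
\end{proposition}

Every $\mu\in\cP([0,1])$ is the image of Lebesgue measure on $(0,1)$ under $e^{-Y}$, for a unique non-decreasing right-continuous $Y:(0,1)\to[0,\infty]$. Weak convergence of measures is equivalent to almost everywhere convergence of these quantile functions. The constraint on $\mu$ says that $\tau$ times the measure of $\{u:y\le Y(u)\le y'\}$ is at most $y'-y$, for all finite $y\le y'$. Equivalently,
\begin{equation}\label{eq:slope}
Y(v)\ge Y(u)+\tau(v-u)\qquad\text{for all }u<v.
\end{equation}

Let $g_\theta(y)=-\log(1-e^{-\theta y})$, a non-negative decreasing function that is integrable at $0$. For $0\le y\le y'\le\infty$ put
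\[
\Phi(y,y')=(\eta+\theta)y+g_\eta(y'-y)+g_\theta(y'-y),\qquad \Phi(\infty,\infty)=\infty .
\]
This is a continuous function with values in $[0,\infty]$. Under \eqref{eq:slope} we have
\begin{equation}\label{eq:IY}
I(\mu)=\iint_{u<v}\Phi(Y(u),Y(v))\,\di u\,\di v+m\int_0^1Y(u)\,\di u+\int_0^1\!\!\int_0^d g_\theta(Y(u)+\tau v)\,\di v\,\di u .
\end{equation}
The quantile function of $\mu_k$ is $Y_k(u)=\epsilon k_{\lceil Lu\rceil}$ almost everywhere. The discrete energy $E(k)=-L^{-2}\log w(k)$ is exactly
\begin{multline}\label{eq:EY}
E(k)=\iint_{\lceil Lu\rceil<\lceil Lv\rceil}\Phi(Y_k(u),Y_k(v))\,\di u\,\di v+\frac cL\int_0^1Y_k(u)\,\di u\\
+\int_0^1\!\!\int_0^{D/L} g_\theta\big(Y_k(u)+\epsilon\lceil Lv\rceil\big)\,\di v\,\di u .
\end{multline}

\begin{lem}[Upper bound]\label{lem:ub}
If $\mathcal F\subset\cP([0,1])$ is closed, then $\limsup L^{-2}\log\sum_{\mu_k\in\mathcal F}w(k)\le-\inf_{\mathcal F}I$.
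\end{lem}

\begin{proof}
Suppose that $\mu_k\to\mu$ along some sequence of configurations, so that $Y_k\to Y$ almost everywhere. Since $k_j-k_i\ge j-i$, the limit $Y$ satisfies \eqref{eq:slope}. Fatou's lemma in \eqref{eq:EY} gives $\liminf E(k)\ge I(\mu)$. As $\mathcal F$ is compact, it follows that
\[
\liminf\ \inf_{\mu_k\in\mathcal F}E(k)\ \ge\ \inf_{\mathcal F}I .
\]
Fix $\delta\in(0,1)$. Every factor of $w$ is at most $1$, so $w(k)\le e^{-(1-\delta)L^2E(k)}\prod_ie^{-\delta c\epsilon k_i}$. The sum of the last product over all $k$ is at most $(1-e^{-\delta c\epsilon})^{-L}$, which is $e^{o(L^2)}$ by \eqref{eq:regime}. Let $L\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lem}[Lower bound]\label{lem:lb}
If $\mathcal O$ is open and $\mu\in\mathcal O$, then $\liminf L^{-2}\log\sum_{\mu_k\in\mathcal O}w(k)\ge-I(\mu)$.
\end{lem}

\begin{proof}
We may assume $I(\mu)<\infty$. Then $f(u)=Y(u)-\tau u$ is finite, and by \eqref{eq:slope} it is non-negative and non-decreasing.

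Replace $f$ by $\min(f,R)+\delta u$, where $R,\delta>0$. The new measure lies in $\mathcal O$ when $R$ is large and $\delta$ is small. The terms of \eqref{eq:IY} that are linear in $Y$ increase by at most $(\eta+\theta+m)\delta$. In the remaining terms, the arguments of $g_\eta$ and $g_\theta$ are at least $\delta(v-u)$ or $\delta u$. By dominated convergence, these terms tend as $R\to\infty$ to their values at $Y(u)+\delta u$. Those values do not exceed the ones at $Y$, because $g_\eta$ and $g_\theta$ decrease. Hence it suffices to treat the case where $f$ is bounded and $f(u)-\delta u$ is non-negative and non-decreasing for some $\delta>0$.

In that case put $f(1)=f(1-)$ and take
\[
k_i=i-1+\lceil f(i/L)/\epsilon\rceil .
\]
Then $\epsilon k_i\ge\delta i/L$, and for $i<j$,
\[
\epsilon(k_j-k_i)\ \ge\ \epsilon(j-i-1)+f(j/L)-f(i/L)\ \ge\ \delta(j-i)/L .
\]
Thus $Y_k(u)\ge\delta u$, and $Y_k(v)-Y_k(u)\ge\delta(v-u)/2$ whenever $\lceil Lu\rceil<\lceil Lv\rceil$. Moreover, the $Y_k$ are uniformly bounded and converge to $Y$ almost everywhere. So $\mu_k\in\mathcal O$ for large $L$, and dominated convergence in \eqref{eq:EY} gives $E(k)\to I(\mu)$. This single configuration yields the bound.
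\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ldp}]
Condition \eqref{eq:slope} is preserved by limits, so Fatou's lemma in \eqref{eq:IY} shows that $I$ is lower semicontinuous on the compact space $\cP([0,1])$. It is finite at $Y(u)=(\tau+1)u$. Its level sets are therefore compact, and it attains a finite minimum. The two lemmas, applied to the whole space, give $L^{-2}\log\sum_kw(k)\to-\min I$. Dividing by this sum gives the LDP.

For convexity we use \cite[Lemma I.1.8]{ST}: if $\sigma\neq0$ is the difference of two compactly supported probability measures of finite logarithmic energy, then $-\iint\log|x-y|\,\di\sigma(x)\,\di\sigma(y)>0$. Applied to the images under the injective maps $x\mapsto x^\eta$ and $x\mapsto x^\theta$, this shows that the quadratic part of $I$ is strictly convex. The other terms are linear and the constraint is convex. Uniqueness of the minimizer follows.
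\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
The weight \eqref{eq:slice} is \eqref{eq:w}, with $\eta$ and $\theta$ exchanged in the third row of the table. Condition \eqref{eq:regime} holds with $\tau=\beta\kappa$, $m=m_0/\kappa$ and $d=(n_2-n_1)/\kappa$. The measure $\widehat\mu_N^{(\xi)}$ is the dilation of $\mu_k$ by $e^{-\epsilon(M-L)}$, which tends to $e^{\beta n_1}$. Replacing this factor by its limit moves all atoms by a deterministic $o(1)$, and so does not affect the LDP. Finally, $L^2\sim\kappa^2N^2$, and the substitutions $x\to e^{\beta n_1}x$, $u=n_1+\kappa v$ turn $I^{(\xi)}$ into $\kappa^2I$ plus a constant.
\end{proof}

\section{The equilibrium measure: both regimes at once}\label{sec:eq}

We now compute $\mu_*$ for arbitrary $\eta,\theta,\tau>0$ and $m,d\ge0$. Introduce the points
\[
p_1=e^{-\tau(m+\eta)}\ <\ p_2=e^{-\tau m}\ \le\ p_3=1\ <\ p_4=e^{\tau\theta(1+d)}
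\]
and, with principal logarithms, the functions
\[
U(z)=\frac{1-z/p_2}{1-z/p_1},\qquad V(z)=\frac{1-z/p_3}{1-z/p_4},\qquad W=\frac1\eta\log U+\frac1\theta\log V .
\]
The function $W$ is analytic on the Riemann sphere minus $[p_1,p_2]\cup[p_3,p_4]$, and it satisfies $W(\bar z)=\overline{W(z)}$, $W(0)=0$ and $W(\infty)=\tau d$.

\subsection{The moments}

\begin{proposition}\label{prop:mom}
For every integer $r\ge1$,
\[
\int x^{\eta r}\,\di\mu_*(x)=\frac{1}{\tau\eta r}\Res_{z=p_1}H(z),\qquad\text{where}\quad H(z)=\frac{1-U(z)^rV(z)^{\eta r/\theta}}{z}.
\]
\end{proposition}

\begin{proof}
Take $\epsilon=\tau/L$, $c=mL+1$ and $D=\lfloor dL\rfloor$ in \eqref{eq:w}. By Proposition~\ref{prop:ldp}, $\mu_k\to\mu_*$ in probability. The left side is therefore the limit of $L^{-1}\E\sum_jQ^{rk_j}$, where $Q=e^{-\eta\epsilon}$. Put also $\tQ=e^{-\theta\epsilon}$ and $P(z)=(z;\tQ)_{L+D}$. For $y\in(0,1)^L$ define
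\[
Z(y)=\sum_{0\le k_1<\dots<k_L}\det\big[y_i^{k_j}\big]\,\det\big[\tQ^{(i-1)k_j}\big]\prod_{j=1}^L(\tQ^{k_j+1};\tQ)_D .
\]
The $q$-binomial theorem \cite[\S1.3]{GR} states that $\sum_{k\ge0}z^k(\tQ^{k+1};\tQ)_D=(\tQ;\tQ)_D/(z;\tQ)_{D+1}$ for $|z|<1$. Together with the Cauchy--Binet formula, it gives
\[
Z(y)=\det\Big[\frac{(\tQ;\tQ)_D}{(y_i\tQ^{j-1};\tQ)_{D+1}}\Big]=\mathrm{const}\cdot\frac{\prod_{i<j}(y_i-y_j)}{\prod_iP(y_i)} .
\]
The second equality holds because, once row $i$ is multiplied by $P(y_i)$, the entries of column $j$ are the values at the $y_i$ of one polynomial of degree $L-1$.

From now on let $y_i=e^{-\epsilon c}Q^{i-1}$, for all $i\in\mathbb Z$. Both determinants in the definition of $Z$ are then of Vandermonde type, and the summand equals $w(k)$. If we replace $y_i$ by $Q^ry_i$ in $\det[y_i^{k_j}]$ and sum over $i$, the determinant gets multiplied by $\sum_jQ^{rk_j}$, as its expansion over permutations shows. Hence
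\begin{equation}\label{eq:exact}
\E\sum_{j=1}^LQ^{rk_j}=\sum_{i=1}^L\frac{Z(y_1,\dots,Q^ry_i,\dots,y_L)}{Z(y)}=\frac1{Q^r-1}\sum_{i=1}^L\Res_{z=y_i}\frac{G(z)}{z},
\end{equation}
where
\[
G(z)=\frac{P(z)}{P(Q^rz)}\prod_{j=1}^L\frac{Q^rz-y_j}{z-y_j}=\frac{P(z)}{P(Q^rz)}\prod_{j=1}^r\frac{1-z/y_{1-j}}{1-z/y_{L+1-j}} .
\]
The product has telescoped because $y_j=Q^ry_{j-r}$. The only poles of $G$ in the unit disc are thus among $y_{L-r+1},\dots,y_L$, and these tend to $p_1$. For large $L$, the sum of residues in \eqref{eq:exact} is an integral over a fixed small circle around $p_1$.

On that circle the last product tends uniformly to $U^r$, since $y_{1-j}\to p_2$. Also, uniformly on compact subsets of the unit disc,
\[
\log\frac{P(z)}{P(Q^rz)}=-\sum_{j\ge1}\frac{z^j}{j}\,\frac{1-Q^{rj}}{1-\tQ^j}\,\big(1-\tQ^{j(L+D)}\big)\ \longrightarrow\ -\frac{\eta r}{\theta}\sum_{j\ge1}\frac{z^j}{j}(1-p_4^{-j})=\frac{\eta r}{\theta}\log V(z),
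\]
because the middle fraction is bounded by $\max(1,\eta r/\theta)$. Finally, $L(Q^r-1)\to-\tau\eta r$, and the extra term $1/z$ in $H$ has no residue at $p_1$.
\end{proof}

\subsection{The density}

We first locate the critical points of $W$. Its real part tends to $+\infty$ at $p_1,p_4$ and to $-\infty$ at $p_2,p_3$. So $W$ has a minimum at a point $z_+$ of the \emph{outer arc}, the real arc from $p_4$ through $\infty$ to $p_1$. If $m>0$, it also has a maximum on $(p_2,p_3)$, at a point $z_-$. Put $x_\pm=e^{W(z_\pm)}$. If $m=0$, so that $p_2=p_3$, put $z_-=1$ and $x_-=0$.

The differential $\di W$ has four simple poles on the sphere, or three if $m=0$. It thus has two zeros, or one, and there are no further critical points. In particular, $W$ is strictly monotone on either side of $z_+$ in the outer arc. Since $W(\infty)\ge W(0)=0$, we obtain
\[
z_+\in(-\infty,p_1),\qquad x_+\le1 .
\]
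Moreover $x_-<x_+$, because $U(z_-)<p_1/p_2<U(z_+)$ and $V$ decreases on $(-\infty,1]$.

\begin{lem}\label{lem:curve}
For each $x\in(x_-,x_+)$ there is exactly one $z(x)\in\HH$ with $W(z(x))=\log x$. It depends smoothly on $x$, and $z(x)\to z_\pm$ as $x\to x_\pm$.
\end{lem}

\begin{proof}
The variable $v=\log\frac{z-p_3}{z-p_1}$ maps $\HH$ bijectively onto the convex strip $0<\Im v<\pi$, and
\[
(p_3-p_1)\frac{\di W}{\di v}=\frac{p_2-p_1}{\eta}\,\frac{z-p_3}{z-p_2}-\frac{p_4-p_3}{\theta}\,\frac{z-p_1}{z-p_4}
\]
has positive imaginary part on $\HH$. A difference quotient of $W$ in the variable $v$ is an average of this derivative along a segment, so it cannot vanish. (This is the Noshiro--Warschawski argument.) Hence $W$ is injective on $\HH$, with a smooth inverse.

Let $S$ be the set of $x\in(x_-,x_+)$ with $\log x\in W(\HH)$. It is open. It is also closed in $(x_-,x_+)$, since $W(z)$ cannot approach a point of $(\log x_-,\log x_+)$ when $z$ approaches the boundary of $\HH$. Indeed, $|W|\to\infty$ at the $p_i$; on $(p_1,p_2)$ and $(p_3,p_4)$ the boundary value of $\Im W$ is $\pi/\eta$ and $-\pi/\theta$ respectively; $W\le\log x_-$ on $(p_2,p_3)$; and $W\ge\log x_+$ on the outer arc.

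By the open mapping theorem, for $x$ slightly below $x_+$ the equation $W(z)=\log x$ has a solution close to $z_+$. It is not real, since $z_+$ is a minimum, so by symmetry we may take it in $\HH$. Thus $S$ is non-empty and hence equals $(x_-,x_+)$, and $z(x)\to z_+$ as $x\to x_+$. The same argument applies at $z_-$ if $m>0$. If $m=0$, then $W(z(x))\to-\infty$ forces $z(x)\to1$.
\end{proof}

Define $\phi:(0,1)\to[0,\pi]$ as follows: $\phi(x)=\Arg z(x)$ on $(x_-,x_+)$; $\phi=\pi$ on $(x_+,1)$ if $z_+<0$; and $\phi=0$ everywhere else.

\begin{theorem}\label{thm:density}
The minimizer of $I$ is $\displaystyle\mu_*(\di x)=\frac{\phi(x)}{\pi\tau x}\,\di x$.
\end{theorem}

\begin{proof}
Fix $r\ge1$. Since $U(0)=V(0)=1$, the function $H$ of Proposition~\ref{prop:mom} is regular at $0$. It is therefore analytic on $\C\setminus([p_3,p_4]\cup\{p_1\})$. It is also bounded near $p_3=1$ and real on $(-\infty,1)\setminus\{p_1\}$.

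A primitive $F$ of $H$ on $\HH$ thus extends continuously to $(-\infty,p_1)$ and to $(p_1,1]$, and $\Im F$ is constant on each of these intervals. By conjugation symmetry, the integral of $H$ over the upper half of a small positively oriented circle around $p_1$ has imaginary part $\pi\Res_{p_1}H$. As $z_+<p_1<z_-\le1$, Proposition~\ref{prop:mom} becomes
\[
\pi\tau\eta r\int x^{\eta r}\,\di\mu_*=\Im F(z_+)-\Im F(z_-).
\]
Along the curve $z(x)$ we have $H\,\di z=(1-x^{\eta r})\,\di\log z$. Hence the right side equals
\[
\int_{x_-}^{x_+}(1-x^{\eta r})\,\di\phi(x)=\Big[(1-x^{\eta r})\phi(x)\Big]_{x_-}^{x_+}+\eta r\int_{x_-}^{x_+}x^{\eta r-1}\phi(x)\,\di x ,
\]
where the endpoints are approached from inside. The boundary term at $x_-$ vanishes because $z_->0$. The one at $x_+$ vanishes if $z_+>0$, and also if $z_+=0$, since then $x_+=1$. If $z_+<0$, it equals
\[
\pi(1-x_+^{\eta r})=\eta r\int_{x_+}^1x^{\eta r-1}\,\pi\,\di x .
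\]
In every case, therefore,
\[
\int x^{\eta r}\,\di\mu_*=\int_0^1x^{\eta r}\,\frac{\phi(x)}{\pi\tau x}\,\di x\qquad(r\ge1).
\]
So the finite measures $x^\eta\mu_*(\di x)$ and $x^{\eta-1}\phi(x)\,\di x/(\pi\tau)$ agree on polynomials in $x^\eta$. They are equal by the Weierstrass theorem. Since $\mu_*$ has no atom at $0$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

It remains to change notation. The substitutions $x\to\xm x$ and $u=n_1+\kappa v$ turn $\mathcal I_\chi$ into $I$ plus a constant. The parameters are $\tau=\beta\rho\kappa$, $m=m_1$ and $d=(n_2-n_1)/\kappa$, with $(\eta,\theta)=(1,\nu)$ in P1 and $(\eta,\theta)=(\nu,1)$ in P2. The minimizer is thus unique, and it is the dilation of $\mu_*$ by $\xm$.

In both problems $s_1/s_2=A=p_4/p_1$ and $(1+s_1)/(1+s_2)=B$, where $B=p_3/p_1$ in P1 and $B=p_4/p_2$ in P2. The following M\"obius maps therefore take the values shown.
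\[
\begin{array}{c|c|ccccc}
 & T(s) & T(\infty) & T(-1) & T(0) & T(s_1) & T(s_2)\\ \hline
\text{P1} & p_1(s-s_1)/(s-s_2) & p_1 & p_3 & p_4 & 0 & \infty\\
\text{P2} & p_4(s-s_2)/(s-s_1) & p_4 & p_2 & p_1 & \infty & 0
\end{array}
\]
Comparing zeros and poles, we see that in P1 the function $U\circ T$ is affine and $V\circ T$ is a multiple of $(s+1)/s$. The multiple is positive because $V(0)=1$. In P2 the same holds with $U$ and $V$ exchanged. So $\xm e^{W\circ T}$ is an affine function times $((s+1)/s)^{1/\nu}$. Since $W(0)=0$ and $W(\infty)=\tau d$, it takes the value $J_i$ at $s_i$. Therefore
\[
J=\xm\,e^{W\circ T}.
\]

The points $T^{-1}(z_\pm)$ are consequently the roots of \eqref{eq:crit}. This includes the case $m=0$, where the affine factor vanishes at $T^{-1}(z_-)=-1$, so that $c_0=c_1$. As $T$ maps $(0,\infty)$ onto the outer arc, we get $T(s_b)=z_+$ and $T(s_a)=z_-$. Hence $a=\xm x_-$ and $b=\xm x_+$.

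We know that $z_+\in(-\infty,p_1)$. In P1 this interval is the increasing image of $(s_2,\infty)$, so $z_+<0$ exactly when $s_b<s_1$. In P2 it is the decreasing image of $(0,s_1)$, so $z_+<0$ exactly when $s_b>s_2$. Thus $z_+<0$ is the supercritical regime.

Finally, $\Im U>0>\Im V$ on $\HH$ and $\eta,\theta\ge1$, so $|\Im W|<\pi$ off the real line. For non-real $s$ and $x>0$, the equation $J(s)=x$ is then equivalent to $W(T(s))=\log(x/\xm)$. The map $T$ preserves $\HH$ in P1 and sends it onto the lower half-plane in P2. By Lemma~\ref{lem:curve}, for $x\in(a,b)$ there is exactly one solution $I_+(x)\in\HH$, and $T(I_+(x))$ is $z(x/\xm)$ in P1 and its conjugate in P2. In both cases
\[
\Arg\frac{s_1-I_+(x)}{s_2-I_+(x)}=\Arg z(x/\xm)\in(0,\pi).
\]
Theorem~\ref{thm:density} is now the assertion of Theorem~\ref{thm:shape}. \qed

\begin{remark}[The critical value]
A frozen region is present exactly when $z_+<0$, that is, when $W'(0)>0$. This condition reads
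\[
\int_0^1e^{\tau(m+\eta u)}\,\di u>\int_0^{1+d}e^{-\tau\theta u}\,\di u .
\]
As $\tau$ grows, the left side increases from $1$ to $\infty$ and the right side decreases from $1+d$ to $0$. There is thus exactly one critical value of $\beta$ when $n_1<n_2$, and every $\beta>0$ is supercritical when $n_1=n_2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Agg} A. Aggarwal, \emph{Correlation functions of the Schur process through Macdonald difference operators}, J. Combin. Theory Ser. A 131 (2015); arXiv:1401.6979.
\bibitem{Ahn} A. Ahn, \emph{Global universality of Macdonald plane partitions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020); arXiv:1809.02698.
\bibitem{BAG} G. Ben Arous and A. Guionnet, \emph{Large deviations for Wigner's law and Voiculescu's non-commutative entropy}, Probab. Theory Related Fields 108 (1997), 517--542.
\bibitem{BO} D. Betea and A. Occelli, \emph{Discrete and continuous Muttalib--Borodin processes: the hard edge}, Ann. Inst. Henri Poincar\'e D 12 (2025), 621--671.
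\bibitem{Bor} A. Borodin, \emph{Biorthogonal ensembles}, Nuclear Phys. B 536 (1999), 704--732.
\bibitem{BC} A. Borodin and I. Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields 158 (2014), 225--400.
\bibitem{BJM} S.-S. Byun, Y.-G. Jung and G. Mazzuca, \emph{$q$-deformation of the Marchenko--Pastur law}, arXiv:2601.09427.
\bibitem{BJS} S.-S. Byun, Y.-G. Jung and N. Simm, \emph{Inhomogeneous geometric last passage percolation and the $q$-deformed Jacobi unitary ensemble}, arXiv:2610.38646.
\bibitem{CR} T. Claeys and S. Romano, \emph{Biorthogonal ensembles with two-particle interactions}, Nonlinearity 27 (2014); arXiv:1312.2892.
\bibitem{DD} S. Das and E. Dimitrov, \emph{Large deviations for discrete $\beta$-ensembles}, J. Funct. Anal. 283 (2022); arXiv:2103.15227.
\bibitem{ESS} P. Eichelsbacher, J. Sommerauer and M. Stolz, \emph{Large deviations for disordered bosons and multiple orthogonal polynomial ensembles}, J. Math. Phys. 52 (2011).
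\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.
\bibitem{HMO} J. Husson, G. Mazzuca and A. Occelli, \emph{Discrete and continuous Muttalib--Borodin process: large deviations and limit shape analysis}, arXiv:2505.23164.
\bibitem{Joh} K. Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. 209 (2000), 437--476.
\bibitem{Mut} K. A. Muttalib, \emph{Random matrix models with additional interactions}, J. Phys. A 28 (1995), L159--L164.
\bibitem{OR} A. Okounkov and N. Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16 (2003), 581--603.
\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{Ser} S. Serfaty, \emph{Coulomb Gases and Ginzburg--Landau Vortices}, European Mathematical Society, 2015.
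\end{thebibliography}

\end{document}
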